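\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Thouless pumps without ancillas and the homotopy groups\\ of 1D invertible states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
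Bachmann, De Roeck, Fraas and Jappens proved that loops of symmetric invertible states of a spin chain are classified by the charge they pump, provided that auxiliary chains may be adjoined. We show that no auxiliary degrees of freedom are needed. On a fixed chain with an on-site action of a compact group, two loops based at an invertible state are homotopic if and only if they pump the same charge, and we determine which charges can be pumped. If the state admits neutral excitations everywhere, we also compute all its higher homotopy groups on the given chain. The second is the space of real sequences with bounded increments modulo bounded sequences, the third is $\Z$, and the others vanish.
\end{abstract}

\section{Introduction}

Two states of a spin chain belong to the same phase if a local evolution of finite duration carries one into the other. Requiring the evolution to respect an on-site symmetry group $G$ leads to symmetry protected phases. Their cohomological classification \cite{CGW} has been proved in several settings \cite{Ogata,KSY,CDJ}. A convenient class of states for such questions is that of \emph{invertible} states. By \cite{DFC}, it contains every gapped ground state of a bounded finite-range interaction on a chain with bounded on-site dimension.

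This paper is about the topology inside a phase. A loop of symmetric states can transport charge along the chain, as Thouless discovered for $G=U(1)$ \cite{Thouless}. For any compact $G$, Bachmann, De Roeck, Fraas and Jappens \cite{BDFJ} attach an index in $H^1(G)=\mathrm{Hom}(G,\R/2\pi\Z)$ to each loop of states that have a symmetric inverse. Their main theorem says that the index is a complete invariant of \emph{stable} homotopy: loops with stably equivalent basepoints and equal index become homotopic once suitable auxiliary chains (ancillas) are adjoined. Their proof avoids ancillas when the basepoint is symmetrically equivalent to a product state. For other basepoints, such as states in the Haldane phase, it adjoins an inverse and a second copy of the system.

The later classifications that we know of are also stable. Kubota \cite{Kubota} realizes Kitaev's spectrum of invertible systems \cite{Kitaev} in every dimension, for compact Lie groups, using lattices that may grow in auxiliary directions. For translation-invariant injective matrix product states with unrestricted physical and bond dimension, the homotopy type is $K(\Z,2)\times K(\Z,3)$ \cite{MPS}. Invariants of more general families are constructed in \cite{KSp,KS,AKS,GSSV}.

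Here we fix the chain and the group action. For every symmetric invertible state $\omega$ we prove
\[
\pi_1(\omega)\cong Q(\omega)\subset H^1(G),
\]
where $Q(\omega)$ consists of the charges $h$ such that both $h$ and $-h$ can be created everywhere in $\omega$. This is Theorem~\ref{thm:loops}. It removes the stabilization from the theorem of \cite{BDFJ}, it does not assume a symmetric inverse, and it identifies the range of the index. Theorem~\ref{thm:higher} extends the classification to smooth families with any number of parameters: under a nondegeneracy condition on $\omega$,
\[
\pi_2(\omega)\cong\fB:=\frac{\{\beta:\Z\to\R \text{ with bounded increments}\}}{\{\text{bounded } \beta\}},
\qquad \pi_3(\omega)\cong\Z,\qquad \pi_m(\omega)=0\quad (m\geq4).
\]
The integer is a pumped Chern number, as expected from the theory of higher Berry curvature \cite{KSp,Wen,AKS}. The group $\fB$ is the uniformly finite homology of $\Z$ in degree zero \cite{BW}. It records how Chern number is distributed along the chain. It is absent from Kubota's spectrum, although he points out a similar effect of uniformity for free fermions. With the uniform bounds on generators imposed in \cite{BDFJ}, it survives the addition of ancillas.

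The idea of the proof is the following. Run a pump only to the left of a point $x$. This leaves an excitation near $x$. If the index vanishes, the excitation can be removed by a local symmetric operation that depends smoothly on $x$. We obtain exact loops $L_x$ that agree with the pump far to the left of $x$ and are trivial far to the right. The quotient $L_yL_x^{-1}$ is then an exact loop that lives near $[x,y]$. We place such loops on the intervals $[nK,(n+\lambda)K]$, $n\in\Z$, and multiply them in spatial order. At $\lambda=0$ the product is trivial, and at $\lambda=1$ it telescopes to the original pump.

To make sense of this we show in Proposition~\ref{prop:product} that the infinite ordered product is an almost local evolution when $K$ is large. Kapustin, Sopenko and Yang \cite{KSY} proved this for factors localized at well-separated points. Our factors fill adjacent blocks and depend on parameters. Since the construction is exact, we need no result on the stability of spectral gaps.

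\subsection*{Plan of the paper}
Sections~\ref{sec:setup} and~\ref{sec:processes} contain the definitions and the main theorems. Section~\ref{sec:index} introduces the indices and gives examples. The tools are prepared in Sections~\ref{sec:prelim} and~\ref{sec:hilbert}, and the classification is carried out in Sections~\ref{sec:contract}--\ref{sec:proofs}.

\section{Setup}\label{sec:setup}

We work in the framework of \cite{BDFJ}, with norms adapted to families.

\subsection{Algebras}
Each site $j\in\Z$ carries a full matrix algebra $\cA_j$, and no bound on the dimensions is assumed. We write $\cA$ for the quasi-local $C^*$-algebra, $\cA_S$ for the subalgebra belonging to $S\subset\Z$, and $\tau_S:\cA\to\cA_S$ for the trace-preserving conditional expectation. For a finite interval $I=[a,b]\subset\Z$ let
\[
\Delta_I=(1-\tau_{\Z\setminus\{a\}})(1-\tau_{\Z\setminus\{b\}})\tau_I .
\]
These are mutually orthogonal idempotents. They satisfy $\sum_{I\subset J}\Delta_I=\tau_J-\tau_\emptyset$ for finite intervals $J$, and $\Delta_I$ annihilates $\cA_S$ unless $a,b\in S$.

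\subsection{Almost local evolutions and their generators}
An \emph{interaction} is a family of self-adjoint $H_S\in\cA_S$, indexed by finite sets, such that
$\|H\|_f=\sup_j\sum_{S\ni j}\|H_S\|/f(1+\diam S)$
is finite for some positive non-increasing $f$ that decays faster than any power. A \emph{time-dependent interaction} (TDI) is a function $[0,1]\ni s\mapsto H(s)$ that is bounded and strongly measurable for one of these norms. It generates automorphisms through
\[
\alpha_H(s)[A]=A+i\int_0^s\alpha_H(u)\big[[H(u),A]\big]\,du,
\qquad \alpha_H(s,u):=\alpha_H(u)^{-1}\circ\alpha_H(s).
\]

We identify interactions that define the same derivation $[H,\cdot]$, and we use the normal form of \cite{KS}. Its terms are indexed by intervals and given by $\sum_S\Delta_I(H_S)$. The term at $I$ has norm at most $4f(|I|)\|H\|_f$. The normal form depends only on the derivation, because the sum of its terms over $I\subset J$ is the unique traceless element of $\cA_J$ that implements $\tau_J\circ[H,\cdot]$ on $\cA_J$. From now on $H_I$ denotes these terms.

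\subsection{Regular families}
The letter $X$ denotes a nonempty closed interval of $\R$, possibly a point or unbounded, and $X^r=\{j\in\Z:\dist(j,X)\le r\}$. For $A\in\cA$ let
$c_A(y)=\sup\{\|[A,B]\|:B\in\cA_y,\ \|B\|\le1\}$.
For interactions and for observables we set, for $k=0,1,\dots$,
\[
\|H\|_{X,k}=\sup_I\,(|I|+\dist(I,X))^k\|H_I\|,\qquad
\|A\|_{X,k}=\|A\|+\sum_{y\notin X}(1+\dist(y,X))^kc_A(y).
\]
A set of interactions is bounded in all norms $\|\cdot\|_{\R,k}$ if and only if it is bounded in some $\|\cdot\|_f$. After replacing $f$ by $f^{1/4}$, the norms $\|\cdot\|_f$ and $\|\cdot\|_{\R,0}$ induce the same topology on that set. So both systems of norms lead to the same TDIs.

Our families depend on finitely many continuous \emph{parameters} $q$, each ranging over an interval of length at least one, and on further \emph{labels}, such as the time $s$. The interval $X$ may depend on both. A family is \emph{bounded near $X$} if each norm $\|\cdot\|_{X,k}$ is bounded uniformly in parameters and labels. It is \emph{regular near $X$} if it is smooth in $q$ (term by term, for interactions) and each derivative $\partial_q^\nu$, $|\nu|\geq0$, is bounded near $X$. We omit ``near $\R$''. The symbol $O(r^{-\infty})$ denotes a quantity bounded by $C_kr^{-k}$ for every $k$, uniformly in parameters and labels.

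We fix a smooth non-decreasing function $\kappa$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[1,\infty)$. We also fix a smooth $\chi\ge0$, supported in $(-1,1)$, with $\sum_{j\in\Z}\chi(x-j)=1$.

\subsection{States and symmetries}
A pure state $\omega$ on $\cA$ is \emph{invertible} if there are a second chain $\cA'$, a pure state $\omega'$ on it, and a pure product state $\phi$ and a TDI $F$ on $\wt\cA=\cA\otimes\cA'$, such that
\begin{equation}\label{eq:invertible}
\omega\otimes\omega'=\phi\circ\sigma,\qquad \sigma=\alpha_F(1).
\end{equation}
The only property of $\sigma$ that we use is that $\sigma^{\pm1}$ obey the Lieb--Robinson bound of Lemma~\ref{lem:LR}. In particular, the regularity of $F$ in time is immaterial.

A compact group $G$ acts on $\cA$ by $\gamma(g)=\bigotimes_j\gamma_j(g)$, where $\gamma_j$ is a continuous action by automorphisms of $\cA_j$. \emph{From now on all TDIs on $\cA$ have $G$-invariant terms, and $\omega$ is a $G$-invariant invertible state.} No symmetry is required of $\omega'$, $\phi$ or $\sigma$.

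Let $(\cH,\pi,\Omega)$ be the GNS triple of $\omega$. We usually omit $\pi$. The formula $U(g)A\Omega=\gamma(g)[A]\Omega$ defines a unitary representation of $G$. Let $H^1(G)$ be the group of continuous homomorphisms $G\to\R/2\pi\Z$. A vector $\Psi$ has \emph{charge} $h\in H^1(G)$ if $U(g)\Psi=e^{ih(g)}\Psi$ for all $g$. An observable $B$ has charge $h$ if $\gamma(g)[B]=e^{ih(g)}B$ for all $g$.

\section{Processes}\label{sec:processes}

\subsection{Loops and homotopy}
We recall the notions of \cite{BDFJ}. A \emph{path} is a family $\psi(s)=\psi(0)\circ\alpha_H(s)$, where $\psi(0)$ is $G$-invariant and invertible. Its endpoints are called \emph{$G$-equivalent}. It is a \emph{loop} with basepoint $\psi(0)$ if $\psi(1)=\psi(0)$. A \emph{$G$-homotopy} is a family of loops $\psi_\lambda$, $\lambda\in[0,1]$, such that
\begin{equation}\label{eq:homotopy}
\psi_\lambda(s)=\psi_\lambda(0)\circ\alpha_{H_\lambda}(s)=\psi_0(s)\circ\alpha_{F_s}(\lambda)
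\end{equation}
for bounded families of TDIs $H_\lambda$ and $F_s$. The basepoint may move, and $H_\lambda$ need not be continuous in $\lambda$. Two loops are \emph{stably} $G$-homotopic if they become $G$-homotopic after tensoring with constant invariant product states on further chains.

\subsection{Higher cycles}
Let $\cL(\omega)$ be the set of TDIs $H$ with $\omega\circ\alpha_H(1)=\omega$.

\begin{definition}\label{def:cycle}
For $m\geq1$, an \emph{$m$-cycle} at $\omega$ is a family of loops $\psi_p(s)=\omega\circ\alpha_{H(p)}(s)$, $p\in\R^{m-1}$, where $H$ is a regular family in $\cL(\omega)$ that vanishes for large $|p|$. Two $m$-cycles are \emph{homotopic} if they are generated by the two ends of a regular family $H(p,\lambda)\in\cL(\omega)$, $\lambda\in[0,1]$, that vanishes for large $|p|$, uniformly in $\lambda$. The set of homotopy classes is denoted by $\pi_m(\omega)$.
\end{definition}

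The generators of a given cycle form a convex set (Lemma~\ref{lem:group}), so their choice plays no role. For $m\ge2$, placing two cycles side by side along the $p_1$-axis makes $\pi_m(\omega)$ a group in the usual way. A $1$-cycle is simply a loop. We shall see that two loops at $\omega$ are homotopic in the sense of Definition~\ref{def:cycle} exactly when they are $G$-homotopic. The group law on $\pi_1(\omega)$ is concatenation.

\subsection{Available charges}
\begin{definition}\label{def:available}
A charge $h$ is \emph{available} in $\omega$ if there are $r,C<\infty$ and observables $B_j\in\cA_{[j,j+r]}$, $j\in\Z$, of charge $h$ with
\[
\omega(B_j^*B_j)=1,\qquad \|B_j\|\le C.
\]
We let $Q(\omega)$ be the set of $h$ such that both $h$ and $-h$ are available. The state $\omega$ is \emph{flexible} if there are such observables of charge $0$ that also satisfy $\omega(B_j)=0$.
\end{definition}

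\subsection{Classification of loops and cycles}

\begin{theorem}[Loops]\label{thm:loops}
There is an index $h(\psi)\in H^1(G)$, defined for all loops and extending the index of \cite{BDFJ}, with the following properties.
\begin{enumerate}
\item Two loops on $(\cA,\gamma)$ are $G$-homotopic on $(\cA,\gamma)$ if and only if their basepoints are $G$-equivalent and their indices agree. If the basepoints coincide, the homotopy can be chosen to keep the basepoint fixed.
\item The index is additive under concatenation and under tensor products.
\item The indices of loops based at $\omega$ are exactly the elements of $Q(\omega)$. Thus $Q(\omega)$ is a subgroup of $H^1(G)$, and $\pi_1(\omega)\cong Q(\omega)$.
\end{enumerate}
\end{theorem}

Applied to an enlarged chain, this gives back the stable classification of \cite{BDFJ}. It also shows that stably $G$-homotopic loops with $G$-equivalent basepoints are $G$-homotopic.

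\begin{theorem}[Higher cycles]\label{thm:higher}
If $\omega$ is flexible, then $\pi_2(\omega)\cong\fB$, $\pi_3(\omega)\cong\Z$, and $\pi_m(\omega)=0$ for all $m\ge4$.
\end{theorem}

Flexibility cannot be dropped. Suppose that $(\cA,\gamma,\omega)$ is periodic and not flexible. Then $B\Omega\in\mathbb C\Omega$ for every invariant local $B$, since otherwise the translates of a multiple of $B-\omega(B)$ would satisfy Definition~\ref{def:available}. Hence every TDI fixes $\omega$, and all groups $\pi_m(\omega)$ vanish. For periodic states the list is therefore complete. We make no claim about $m\ge2$ for states that are neither flexible nor periodic.

\section{Pumping indices}\label{sec:index}

\subsection{Cut cycles}
For regular families of TDIs we write $H\approx_XF$ if $H-F$ is regular near $X$. A \emph{cut} of $H$ at $x\in\R$ is a regular family $H'$ such that
\[
H'\approx_{(-\infty,x]}0,\qquad H'\approx_{[x,\infty)}H .
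\]
The point $x$ may be fixed or may be one of the parameters. If $H$ generates a cycle, we also require $H'=0$ for large $|p|$, uniformly in $x$. The cuts of $H$ form a convex set. It contains the \emph{standard cut}
\[
(H_{\le x})_I=\kappa(x+1-\max I)\,H_I .
\]
The truncation to the left half-line used in \cite{BDFJ} is a cut at $0$.

\begin{proposition}\label{prop:pumped}
Let $H'$ be a cut of a regular family in $\cL(\omega)$. The \emph{pumped state} $\omega\circ\alpha_{H'}(1)$ is given by a rank-one projector $P$ on $\cH$. This projector is smooth in the parameters, and each of its derivatives is bounded in norm.
\end{proposition}

The proof is in Section~\ref{sec:pumped}. Given an $m$-cycle, we choose a generator and a cut with $x$ as a parameter, and obtain projectors $P(p,x)$.

The pumped state is $G$-invariant, so the range of $P$ has a charge. For $m=1$ we define $\ind_1=h(\psi)$ to be this charge, as in \cite{BDFJ}.

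For $m\ge2$ write $p=(p_1,p')$. Let $\Psi^\parallel(p,x)$ be the unit vector in the range of $P(p,x)$ obtained by parallel transport along $p_1$:
\begin{equation}\label{eq:parallel}
\partial_{p_1}\Psi^\parallel=[\partial_{p_1}P,P]\,\Psi^\parallel,\qquad \Psi^\parallel=\Omega\ \text{ for } p_1\ll0 .
\end{equation}
Then $\langle\Psi^\parallel,\partial_{p_1}\Psi^\parallel\rangle=0$. Since $P$ projects onto $\Omega$ for large $|p|$, we have
\begin{equation}\label{eq:holonomy}
\Psi^\parallel(p,x)=e^{i\theta(p',x)}\Omega\qquad\text{for } p_1\gg0 .
\end{equation}
The real function $\theta$ is smooth and unique up to a constant in $2\pi\Z$. Its derivatives of positive order are bounded, and $\theta\in2\pi\Z$ for large $|p'|$. We set
\[
\ind_2=\Big[\,j\mapsto\frac{\theta(j)}{2\pi}\Big]\in\fB,\qquad
\ind_3=\frac{\theta(+\infty,x)-\theta(-\infty,x)}{2\pi}\in\Z,\qquad
\ind_m=0\quad(m\ge4).
\]

\begin{theorem}\label{thm:index}
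The index $\ind_m$ depends only on the homotopy class of the cycle. It induces the isomorphisms of Theorems~\ref{thm:loops} and~\ref{thm:higher}.
\end{theorem}

\subsection{Examples}

\paragraph{Finite groups.}
Let $G$ be finite, and let it act in the same faithful way on each $\cA_j=M_d(\mathbb C)$, $d\geq2$. Then every $\omega$ is flexible and $Q(\omega)=H^1(G)$.

To see this, let $V$ be a projective representation implementing $\gamma_j$. An irreducible projective representation $W$ with the multiplier of $V^{\otimes N}$ occurs in $V^{\otimes N}$ with multiplicity $|G|^{-1}\sum_g\overline{\tr W(g)}\,(\tr V(g))^N$. Since $|\tr V(g)|<d$ for $g\neq1$, we can fix $N$ so that all these multiplicities are at least $2$. Decompose the Hilbert space of $N$ consecutive sites into irreducible summands on which the density matrix of $\omega$ is scalar. One of them, $W$, has weight at least $d^{-N}$. For any $h$ there is a partial isometry $B$ of charge $h$ from $W$ onto a different summand, equivalent to $e^{ih}W$. It satisfies $\omega(B)=0$ and $\omega(B^*B)\ge d^{-N}$.

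For instance, take the AKLT state on the spin-one chain, with the group of $\pi$-rotations about the coordinate axes. Its homotopy groups are $\Z_2\times\Z_2,\ \fB,\ \Z,\ 0,\ 0,\dots$

\paragraph{The group $U(1)$.}
Consider a spin-$S$ chain with rotations about the $z$-axis. Let $P_I^\pm$ project onto the two fully polarized states of an interval $I$. Suppose that $\sup_{|I|=r}\omega(P_I^\pm)<1$ for some $r$ and both signs. Since $\sum_{j\in I}S_j^\mp S_j^\pm\ge1-P_I^\pm$, the charges $\pm1$ are available, and $\pi_1(\omega)=\Z$. Otherwise the supremum equals $1$ for one sign and all $r$. An observable in $\cA_I$ whose charge has that sign annihilates the corresponding polarized state, so $\pi_1(\omega)=0$. Thus arbitrarily long polarized stretches block every pump.

\paragraph{A nontrivial $2$-cycle.}
Take a chain of qubits with $G$ trivial. Let all spins point in a common direction that covers the Bloch sphere once. The computation in Section~\ref{sec:two} gives $\theta(j)=\pm2\pi j+\mathrm{const}$, which is nonzero in $\fB$. Tensoring with a constant product state does not change $\theta$, so ancillas do not help to contract this cycle.

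\subsection{Overview of the proof}
Section~\ref{sec:prelim} establishes the locality estimates, including the one for infinite products. Section~\ref{sec:hilbert} shows that pumped states are localized excitations of $\omega$, and that localized excitations of equal charge can be moved into each other by symmetric local generators. Invertibility enters only through that section. Section~\ref{sec:contract} proves that the indices are injective, and Section~\ref{sec:realize} finds their ranges. Section~\ref{sec:proofs} collects the results and treats the general homotopies \eqref{eq:homotopy}.

\section{Technical preliminaries}\label{sec:prelim}

Lemmas~\ref{lem:LR}--\ref{lem:group} are versions of known facts, see \cite{LR,KS,BDFJ}. We include proofs because we need uniformity in $X$. They hold on any chain, with or without symmetry.

\subsection{A multiplicative Lieb--Robinson bound}
Averaging over the unitaries of one site at a time gives
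\begin{equation}\label{eq:cA}
\|A-\tau_SA\|\le\sum_{y\notin S}c_A(y),\qquad\text{while}\qquad c_A(y)\le2\|A-\tau_SA\|\quad(y\notin S).
\end{equation}
Hence a norm-bounded family of observables is bounded near $X$ if and only if $\|A-\tau_{X^r}A\|=O(r^{-\infty})$. By the Leibniz rule, the norms $\|A\|_{X,k}$ are submultiplicative.

A matrix $M$ with nonnegative entries, indexed by $\Z$, is \emph{rapid} if
\[
|M|_k=\sup_z\sum_y(1+|y-z|)^kM(y,z)<\infty\qquad\text{for all }k .
\]
These norms are submultiplicative as well. Inequalities between matrices or vectors are meant entrywise. An automorphism $\beta$ is \emph{dominated} by $M$ if $c_{\beta[A]}\le Mc_A$ for all $A$. A composition of automorphisms is dominated by the product of their dominating matrices.

\begin{lemma}\label{lem:LR}
The automorphisms $\alpha_H(s,u)^{\pm1}$ are dominated by the rapid matrix $e^J$, where $J(y,z)=4\sum_{I\ni y,z}\sup_s\|H_I(s)\|$.
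\end{lemma}

\begin{proof}
By approximation we may work in finite volume. In both cases the image of $A$ is obtained by solving an equation $\dot A=\pm i[H,A]$, with time possibly reversed in $H$. For $B\in\cA_y$ with $\|B\|\le1$,
\[
\tfrac{d}{dt}[A,B]=\pm i[H,[A,B]]\mp i\sum_{I\ni y}[A,[H_I,B]] .
\]
The first term generates isometries. By \eqref{eq:cA}, $\|[A,C]\|\le2\|C\|\sum_{z\in I}c_A(z)$ for $C\in\cA_I$. Therefore $c_{A(t)}\le c_{A(0)}+\int_0^tJc_{A(t')}\,dt'$, and iteration gives the claim.
\end{proof}

\subsection{Manipulating interactions}
Commutators of interactions and their images under automorphisms are defined through the derivations; thus $[\beta[F],\cdot]=\beta\circ[F,\cdot]\circ\beta^{-1}$.

\begin{lemma}\label{lem:calculus}
The following hold with bounds that do not depend on the intervals, except as stated in (ii).
\begin{enumerate}
\item Let $K\geq1$ and let the interactions $F_n$ be regular near $Y_n=[nK,(n+1)K]$. Then $\sum_{n:\,Y_n\subset X}F_n$ is regular near $X$.
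\item For bounded $X$, the maps $H\mapsto\sum_IH_I$ and $A\mapsto(\Delta_IA)_I$ identify interactions regular near $X$ with traceless self-adjoint observables regular near $X$. The constants grow at most polynomially in $\diam X$.
\item Automorphisms dominated by a fixed rapid matrix preserve boundedness near $X$, for observables and for interactions.
\item If the interactions $H,F$ are regular near $X,Y$, respectively, then $i[H,F]$ is regular near $X$ and near $Y$. If $H$ is a TDI regular near $X$, then $\alpha_H(s,u)^{\pm1}[F]$ is regular near $Y$, and $\alpha_H(s,u)^{\pm1}[F]-F$ is regular near $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At most $|I|+2d+2$ of the $Y_n$ lie within distance $d$ of $I$. So we can sum the bounds $C_k(|I|+\dist(I,Y_n))^{-k}$ over $n$, losing a fixed number of powers.

(ii) In one direction use $c_{\sum_IH_I}(y)\le2\sum_{I\ni y}\|H_I\|$. In the other use
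\begin{equation}\label{eq:Delta}
\|\Delta_{[a,b]}A\|\le2\min\{c_A(a),c_A(b)\}.
\end{equation}

(iii) Insert $c_{\beta[A]}(y)\le\sum_zM(y,z)c_A(z)$ into the norm and use
$1+\dist(y,X)\le(1+|y-z|)(1+\dist(z,X))$.
The terms with $z\notin X$ contribute at most $|M|_k\|A\|_{X,k}$. Those with $z\in X$ contribute at most $2\|A\|\sum_{y\notin X,\,z\in X}(1+|y-z|)^kM(y,z)$. This sum is bounded uniformly in $X$, because at most $2d$ of its terms have $|y-z|=d$. Hence $\|\beta[A]\|_{X,k}\le C_k\|A\|_{X,k}$.

An interaction $F$ bounded near $X$ is a sum of observables $F_j=\sum_{\min I=j}F_I$ with
\[
\|F_j\|_{\{j\},k}\le C_k(1+\dist(j,X))^{-k}\qquad\text{for all }k.
\]
Conversely, by \eqref{eq:Delta}, any self-adjoint observables with such bounds sum to an interaction bounded near $X$. The observables $\beta[F_j]$ satisfy such bounds by the previous paragraph.

(iv) The term of $i[H,F]$ at $I$ has norm at most $8\sum\|H_{I'}\|\|F_{I''}\|$, where the sum is over intersecting $I',I''$ with $I\subset I'\cup I''$. For these, $|I|+\dist(I,X)\le2(|I'|+\dist(I',X)+|I''|)$, and similarly for $Y$. The number of pairs with given lengths is polynomial in the lengths. Together with the Leibniz rule, this proves the first claim.

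Next let $\alpha=\alpha_H(s,u)$ and let $\partial$ be the derivative in one parameter. Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\partial\alpha=\alpha\circ i[\Gamma,\cdot],\qquad \Gamma=\int_u^s\alpha_H(s,v)^{-1}[\partial H(v)]\,dv,
\end{equation}
and therefore
\begin{equation}\label{eq:derivative}
\partial(\alpha[F])=\alpha\big[\partial F+i[\Gamma,F]\big],\qquad
\partial(\alpha^{-1}[F])=\alpha^{-1}[\partial F]-i\big[\Gamma,\alpha^{-1}[F]\big].
\end{equation}
We bound the derivatives of $\alpha^{\pm1}[F]$ by induction on their order, for all $F$ at once. Order zero follows from (iii) and Lemma~\ref{lem:LR}. Bounds up to order $t$ give bounds up to order $t$ on $\Gamma$, and then \eqref{eq:derivative} gives order $t+1$. The last claim follows from $\alpha[F]-F=\int_u^s\alpha_H(v,u)\big[i[H(v),F]\big]dv$ and $\alpha^{-1}[F]-F=-\alpha^{-1}[\alpha[F]-F]$.
\end{proof}

\subsection{Composition of almost local evolutions}
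TDIs form a group. The evolutions $\alpha_H(s)\circ\alpha_F(s)$ and $\alpha_H(s)^{-1}$ are generated by
\[
H*F=F+\alpha_F^{-1}[H],\qquad H^{-1}=-\alpha_H[H],
\]
where all terms are taken at the same time $s$. The set $\cL(\omega)$ is a subgroup, and
\begin{equation}\label{eq:quotient}
H*F^{-1}=\alpha_F[H-F].
\end{equation}

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item The relation $\approx_X$ is compatible with products and inverses.
\item If $X$ is a half-line, $H\approx_XF$, and $A$ is supported at distance at least $r$ from $X$, then $\|\alpha_H(s)[A]-\alpha_F(s)[A]\|=O(r^{-\infty})\|A\|$.
\item If a bounded sequence of TDIs $H_N$ converges term by term to a TDI $H$ for each $s$, then $\alpha_{H_N}(s)[A]\to\alpha_H(s)[A]$ for all $A\in\cA$.
\item The TDIs that generate a given path form a convex set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:calculus}(iv) the families regular near $X$ form a subgroup. By \eqref{eq:quotient} its cosets are the classes of $\approx_X$. It is normal, because $H*F-H=F+(\alpha_F^{-1}[H]-H)$ is regular near $X$ whenever $F$ is.

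(ii) By (i), $D=F^{-1}*H$ is regular near $X$. The norm in question equals $\|\alpha_D(s)[A]-A\|$. It is at most $2\|A\|\sup_s\sum_I\|D_I(s)\|$, where only intervals that meet the support of $A$ occur. These have $|I|+\dist(I,X)\ge r$, and only $O(t^2)$ of them have $|I|+\dist(I,X)\le t$.

(iii) For local $A$, the difference is at most $\int_0^s\|[H_N(u)-H(u),\alpha_H(s,u)[A]]\|\,du$. This tends to zero by dominated convergence. Local observables are dense.

(iv) Let $H$ be a convex combination of generators of $\psi$. By linearity, $\psi(s)(A)=\psi(0)(A)+i\int_0^s\psi(u)([H(u),A])\,du$ for $A$ bounded near a point. It follows that $u\mapsto\psi(u)(\alpha_H(s,u)[A])$ is constant, so $\psi(s)=\psi(0)\circ\alpha_H(s)$.
\end{proof}

Each TDI constructed below has the form $s\mapsto\Theta(s,H(s))$, where $H$ stands for the TDIs we started from. The map $\Theta$ is continuous on bounded sets in the norm $\|\cdot\|_{\R,0}$, except at finitely many $s$. So strong measurability is preserved, and we do not mention it again.

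\subsection{Infinite ordered products}
Let $K\ge1$, and let $D_n$, $n\in\Z$, be a family of TDIs regular near $Y_n=[nK,(n+1)K]$. We write $D_{[a,b]}=D_a*D_{a+1}*\dots*D_b$, and $\Phi_{[a,b]}$ for its evolution.

\begin{proposition}\label{prop:product}
\begin{enumerate}
\item Suppose that $\|D_n\|_{Y_n,k}\le C_k$ for all $k$, $n$, parameters and labels. There is $K_0$, depending only on the sequence $(C_k)$, such that for $K\ge K_0$ all the automorphisms $\Phi_{[a,b]}(s)^{\pm1}$ are dominated by one rapid matrix.
\item Suppose that all $\Phi_{[a,b]}(s)^{\pm1}$ are dominated by one rapid matrix. Then the limits
\[
D_{<b}=\lim_{a\to-\infty}D_{[a,b-1]},\qquad D_\Z=\lim_{a\to-\infty,\ b\to\infty}D_{[a,b]}
\]
exist term by term and are regular families. Their evolutions are the pointwise norm limits of the finite products. Moreover, $D_{<b}$ is a cut of $D_\Z$ at $bK$, uniformly in $b$.
\end{enumerate}
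By reflection, (i) and the statements about $D_\Z$ also hold for products in decreasing order.
\end{proposition}

It is essential that $K_0$ does not depend on the bounds for the derivatives of $D_n$. In our applications those bounds grow with $K$.

\begin{proof}
(i) Let $\mu_n(y,z)=1+|y-z|+\dist(y,Y_n)$. Let $J_n$ be the matrix of Lemma~\ref{lem:LR} for $D_n$, with the supremum taken over all parameters and labels. If $y,z\in I$, then $\mu_n(y,z)\le2(|I|+\dist(I,Y_n))$. Hence $J_n\le C_k'\mu_n^{-k}$ for every $k$.

Put $M_n=e^{J_n}-1\le J_ne^{J_n}$. Since $\mu_n(y,z)\le\mu_n(y,u)(1+|u-z|)$, we also have $M_n\le C_k''\mu_n^{-k}$. Therefore
\[
W(y,z)=\sum_n\mu_n(y,z)M_n(y,z)
\]
is rapid, and its norms are bounded in terms of $(C_k)$ alone, for all $K\ge1$.

The automorphisms $\Phi_{[a,b]}^{\pm1}$ are dominated by the product of the matrices $1+M_n$, in increasing or in decreasing order. Expanding this product gives a sum of terms $M_{n_1}\cdots M_{n_t}$ with strictly monotone indices. For a strictly monotone triple, $Y_{n_1}$ and $Y_{n_3}$ are at distance at least $K$. Thus
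\[
\mu_{n_1}(y,u)\,\mu_{n_2}(u,v)\,\mu_{n_3}(v,z)\ \ge\ \dist(y,Y_{n_1})+|y-u|+|u-v|+\dist(v,Y_{n_3})\ \ge\ K .
\]
So the sum of $M_{n_1}M_{n_2}M_{n_3}$ over all such triples is at most $K^{-1}W^3$. Grouping the factors in threes, we see that $\Phi_{[a,b]}^{\pm1}$ is dominated by
\[
(1+W+W^2)\sum_{i\ge0}K^{-i}W^{3i}.
\]
For $k\ge1$, the inequality $(1+\sum_{i=1}^td_i)^k\le t^{k-1}\sum_{i=1}^t(1+d_i)^k$ gives $|W^t|_k\le t^k|W|_k|W|_0^{t-1}$. The series therefore converges in every norm $|\cdot|_k$ as soon as $K\ge2|W|_0^3$.

(ii) Let $\Gamma_n$ and $\Gamma_{[a,b]}$ be the interactions \eqref{eq:duhamel} that belong to $\alpha_{D_n}(s)$ and $\Phi_{[a,b]}(s)$. Then $\Gamma_n$ is regular near $Y_n$, and
\begin{equation}\label{eq:partial}
D_{[a,b]}=\sum_{n=a}^b\Phi_{[n+1,b]}^{-1}[D_n],\qquad
\Gamma_{[a,b]}=\sum_{n=a}^b\Phi_{[n+1,b]}^{-1}[\Gamma_n].
\end{equation}
We claim that if $F$ is regular near $X$, then so is $\Phi_{[a,b]}^{-1}[F]$, uniformly in $a,b$. Without derivatives this is Lemma~\ref{lem:calculus}(iii). Suppose that it holds for derivatives up to order $t$. Applying it to $\Gamma_n$ and using Lemma~\ref{lem:calculus}(i), we bound the derivatives of $\Gamma_{[a,b]}$ up to order $t$. Then \eqref{eq:derivative} gives order $t+1$. This proves the claim.

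Consequently the $n$-th summand of $D_{[a,b]}$ in \eqref{eq:partial} is regular near $Y_n$, and $D_{[a,b]}$ is regular near $[aK,(b+1)K]$, uniformly in $a,b$. Regard that summand as an observable $B$. Increasing $b$ by one replaces $B$ by $\alpha_{D_{b+1}}(s)^{-1}[B]$. This changes it by at most $\sup_u\|[D_{b+1}(u),B]\|=O((1+b-n)^{-\infty})$. So each summand converges, and the limits exist term by term. Each term lies in a finite-dimensional space, so by the Arzel\`a--Ascoli theorem the limits are smooth and inherit all bounds. The evolutions converge by Lemma~\ref{lem:group}(iii).

Finally, $D_{[a,b-1]}\approx_{(-\infty,bK]}0$, and $D_{[a,c]}=D_{[a,b-1]}*D_{[b,c]}\approx_{[bK,\infty)}D_{[a,b-1]}$ by Lemma~\ref{lem:group}(i). The bounds are uniform in $a,b,c$ and pass to the limit.
\end{proof}

\section{Hilbert space theory for invertible states}\label{sec:hilbert}

\subsection{Localized vectors}
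Fix $\omega',\phi,\sigma$ as in \eqref{eq:invertible}, and let $(\cH',\pi',\Omega')$ be the GNS triple of $\omega'$. Let $\wt\cA$ act on $\wt\cH=\cH\otimes\cH'$ through $(\pi\otimes\pi')\circ\sigma^{-1}$. With the vector $\wt\Omega=\Omega\otimes\Omega'$, this is the GNS representation of the product state $\phi$. For finite $S$ we therefore have
\[
\wt\cH=\wt\cH_S\otimes\wt\cH_{S^c},\qquad \wt\Omega=\wt\Omega_S\otimes\wt\Omega_{S^c},
\]
and $\wt\cA_S$ acts as the algebra of all operators on $\wt\cH_S$. We identify $\wt\cH_S$ with the subspace $\wt\cH_S\otimes\wt\Omega_{S^c}$ and write $E_S$ for the projector onto it. For bounded $X$ and $\xi\in\wt\cH$ let
\[
\|\xi\|_{X,k}=\|\xi\|+\sup_{r\ge0}\,(1+r)^k\|(1-E_{X^r})\xi\| .
\]
For $\eta\in\cH$ we put $\wt\eta=\eta\otimes\Omega'$ and $\|\eta\|_{X,k}=\|\wt\eta\|_{X,k}$. This defines families of vectors that are bounded or regular near $X$. The second chain is used only for estimates; no homotopy will act on it.

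An observable $A\in\cA$ acts on $\wt\cH$ as the element $\sigma[A\otimes1]$ of $\wt\cA$, and $\wt\cA_S$ commutes with $E_S$. So \eqref{eq:cA} and Lemma~\ref{lem:calculus}(iii) give
\begin{equation}\label{eq:module}
\|A\eta\|_{X,k}\le C_k\|A\|_{X,k}\|\eta\|_{X,k},
\end{equation}
uniformly in $X$. The same bound holds for $\wt\cA$ acting on $\wt\cH$. For disjoint $S,S'$, the product $E_SE_{S'}$ projects onto $\wt\Omega$. Hence, if $\eta_1,\eta_2$ are bounded near two intervals at distance $r$, then
\begin{equation}\label{eq:cluster}
\langle\eta_1,\eta_2\rangle=\langle\eta_1,\Omega\rangle\langle\Omega,\eta_2\rangle+O(r^{-\infty}).
\end{equation}
In particular, $\omega(AB)=\omega(A)\omega(B)+O(r^{-\infty})\|A\|\|B\|$ for $A,B$ supported in such intervals.

To return from $\wt\cA$ to $\cA$ we average over the inverse state, a device also used in \cite{AKS}. Let $\Lambda=(\id\otimes\omega')\circ\sigma^{-1}:\wt\cA\to\cA$. This map is contractive, commutes with the adjoint, and preserves regularity near $X$. For $\eta_1,\eta_2\in\cH$ and $T\in\wt\cA$,
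\begin{equation}\label{eq:Lambda}
\langle\eta_1,\Lambda(T)\eta_2\rangle=\langle\wt\eta_1,T\wt\eta_2\rangle .
\end{equation}

\subsection{The pumped state}\label{sec:pumped}
The next lemma contains Proposition~\ref{prop:pumped}. The first part of its proof follows \cite{BDFJ}.

\begin{lemma}\label{lem:pumped}
Let $H'$ be a cut at $x$ of a regular family $H$ in $\cL(\omega)$, and let $X=\{x\}$.
\begin{enumerate}
\item The pumped state is given by a smooth family of rank-one projectors $P$ on $\cH$. Each derivative of $\rho=P\otimes|\Omega'\rangle\langle\Omega'|$ is bounded and satisfies $\|(1-E_{X^r})\partial^\nu\rho\|=O(r^{-\infty})$.
\item There is $\epsilon>0$ with the following property. If two members of the family $H'$, with the same $x$, agree outside a set of times of measure $\epsilon$, then their pumped states have the same charge.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi$ be the pumped state and let $\wt\psi=(\psi\otimes\omega')\circ\sigma^{-1}=\phi\circ\alpha_{\sigma[H']}(1)$. The family $\sigma[H']$ is a cut of $\sigma[H]$, and $\phi\circ\alpha_{\sigma[H]}(1)=\phi$. By Lemma~\ref{lem:group}(ii), the restriction of $\wt\psi-\phi$ to each of the two half-lines outside $X^r$ has norm $O(r^{-\infty})$.

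Let $S$ be a finite set outside $X^r$, with left and right parts $S_\pm$. Let $\Pi_S\in\wt\cA_S$ be the support projector of $\phi|_{\wt\cA_S}$. Since $1-\Pi_S\le(1-\Pi_{S_-})+(1-\Pi_{S_+})$, we get $\wt\psi(1-\Pi_S)\le\delta_r$, with $\delta_r=O(r^{-\infty})$ independent of $S$.

Let $\rho_r$ be the density matrix of $\wt\psi$ on $X^r$, regarded as an operator on $\wt\cH$ supported in the range of $E=E_{X^r}$. For $r'>r$, the Cauchy--Schwarz inequality gives $\|\rho_{r'}-E\rho_{r'}E\|_1\le2\sqrt{\delta_r}$. Resetting all sites outside $X^r$ to the state $\phi$ is a contraction in trace norm. It maps $\rho_{r'}$ to $\rho_r$ and fixes $E\rho_{r'}E$. Hence
\[
\|\rho_{r'}-\rho_r\|_1\le4\sqrt{\delta_r}.
\]
The limit $\rho=\lim\rho_r$ represents $\psi\otimes\omega'$ in the irreducible representation $\pi\otimes\pi'$. So the pure state $\psi$ is normal, and $\rho=P\otimes|\Omega'\rangle\langle\Omega'|$ with $P$ of rank one.

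We turn to derivatives. If $x$ is a parameter, we let it vary in a unit interval and keep the sets $X^r$ fixed. For $A\in\wt\cA_{X^r}$ we have $\|A\|_{X,k}\le C(1+r)^{k+1}\|A\|$. By \eqref{eq:duhamel} and Lemma~\ref{lem:calculus}, each derivative of $\wt\psi(A)$ is thus bounded by a polynomial in $r$ times $\|A\|$. So each derivative of $f_r=\rho_{r+1}-\rho_r$ is polynomially bounded in trace norm, while $f_r=O(r^{-\infty})$. Taylor's formula gives
\[
\sup\|\partial f\|_1\le\tfrac2t\sup\|f\|_1+\tfrac t2\sup\|\partial^2f\|_1\qquad(0<t\le\tfrac12).
\]
We take $t$ to be a large negative power of $r$. By induction on the order, every derivative of $f_r$ is $O(r^{-\infty})$. Since $(1-E_{X^r})\partial^\nu\rho_r=0$, summing the $f_r$ proves (i).

(ii) Let $\epsilon$ be the measure of the set of times where the two cuts differ. Duhamel's formula shows that the two matrices $\rho_r$ differ by at most $C\epsilon(1+r)^N$, for fixed $C$ and $N$. The two projectors therefore differ by at most $C\epsilon(1+r)^N+8\sqrt{\delta_r}$. This is less than $1$ if we choose first $r$ large and then $\epsilon$ small. Vectors of different charge are orthogonal, so the charges agree.
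\end{proof}

We shall use the following consequence of (i). If $\Psi=P\Psi$ is a smooth family of vectors whose derivatives are bounded in norm, then $\Psi$ is regular near $x$, by the Leibniz rule. This applies to the solution of \eqref{eq:parallel}.

\subsection{Connecting localized vectors}
A self-adjoint invariant observable $T(s)$ that is bounded near a bounded interval defines a TDI, by Lemma~\ref{lem:calculus}(ii). Its evolution is $\alpha_T(s)[A]=u(s)^*Au(s)$, where $\dot u=-iTu$ and $u(0)=1$. We say that $T$ \emph{transports} $\Psi_0$ to $\Psi_1$ if $u(1)\Psi_0=\Psi_1$. In that case composition with $\alpha_T(1)$ turns the state of $\Psi_0$ into the state of $\Psi_1$.

The next lemma extends the parallel transport lemmas of \cite{KSY,BDFJ} to smooth families over an invertible state. The use of rotations on growing intervals is taken from there.

\begin{lemma}\label{lem:transport}
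Let $X$ be a bounded interval that does not depend on the parameters, or let $X=\{x\}$ for a parameter $x$. Let $\Psi_0,\Psi_1$ be families of unit vectors of the same charge, regular near $X$, with $\re\langle\Psi_0,\Psi_1\rangle\ge-\frac12$. Then there are self-adjoint invariant observables $T(s)$, regular near $X$, that transport $\Psi_0$ to $\Psi_1$ and satisfy
\begin{equation}\label{eq:transport}
\|T(s)\|_{X,k}\le C_k\|\Psi_1-\Psi_0\|_{X,k+3}.
\end{equation}
The constants depend on the bounds for $\Psi_0,\Psi_1$ near $X$, but not on $X$ or on bounds for derivatives. In particular, $T=0$ wherever $\Psi_0=\Psi_1$.
\end{lemma}

\begin{proof}
The vector $(1-s)\Psi_0+s\Psi_1$ has norm at least $\frac12$. Let $\Psi$ be its normalization and let $\eta=i\partial_s\Psi$. Both are regular near $X$, even with $s$ counted as a parameter. The number $\langle\eta,\Psi\rangle$ is real, and $\|\eta\|_{X,k}\le C_k\|\Psi_1-\Psi_0\|_{X,k}$. It suffices to solve $T\Psi=\eta$. Assume first that $X$ does not depend on the parameters, and write $E_r=E_{X^r}$.

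\emph{Step 1: making $\wt\Psi$ strictly local.}
Fix an integer $r_0$ with $\|(1-E_{r_0})\wt\Psi\|\le\frac12$ for the whole family. For $r\geq r_0$ let $\xi_r$ be the normalization of $E_r\wt\Psi$. For $r>r_0$ we have $\langle\xi_{r-1},\xi_r\rangle>0$. Let $P[\xi]$ denote the projector of $\wt\cH_{X^r}$ onto a vector $\xi$, and set
\[
R_r=(1-2P[\xi_{r-1}+\xi_r])(1-2P[\xi_{r-1}])\in\wt\cA_{X^r}.
\]
This unitary maps $\xi_{r-1}$ to $\xi_r$, and it equals $1$ when they coincide. All derivatives of $\xi_r-\xi_{r-1}$ are $O(r^{-\infty})$, so the same is true of $R_r-1$. Hence $R=\lim_rR_r\cdots R_{r_0+1}$ is a family of unitaries regular near $X$. It satisfies $R\xi=\wt\Psi$, where $\xi=\xi_{r_0}$.

\emph{Step 2: solving the equation on the doubled chain.}
Decompose $\zeta=R^*\wt\eta$ into $\zeta_{r_0}=E_{r_0}\zeta$ and $\zeta_r=(E_r-E_{r-1})\zeta$, $r>r_0$. Let $Z_r\in\wt\cA_{X^r}$ be the operator $|\zeta_r\rangle\langle\xi|$ on $\wt\cH_{X^r}$, and put
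\[
Z=R\Big(\sum_{r\ge r_0}Z_r\Big)R^* .
\]
By \eqref{eq:module}, $\|Z_r\|\le C_k(1+r)^{-k-3}\|\eta\|_{X,k+3}$, and the derivatives of $Z_r$ are $O(r^{-\infty})$. So $Z$ is regular near $X$ and $\|Z\|_{X,k}\le C_k\|\eta\|_{X,k+3}$. Since $\xi\in\wt\cH_{X^r}$ for all $r\geq r_0$, we have $Z_r\xi=\zeta_r$ and $Z_r^*\xi=\langle\zeta_r,\xi\rangle\xi$. Therefore $Z\wt\Psi=\wt\eta$ and $Z^*\wt\Psi=\langle\eta,\Psi\rangle\wt\Psi$. The self-adjoint element $\wt T=Z+Z^*-\langle\eta,\Psi\rangle1$ satisfies $\wt T\wt\Psi=\wt\eta$.

\emph{Step 3: removing the second chain and restoring the symmetry.}
By \eqref{eq:Lambda}, $\Lambda(\wt T)\Psi=\eta$. The vectors $\Psi$ and $\eta$ have the same charge, so $\gamma(g)[\Lambda(\wt T)]\Psi=\eta$ for every $g$. The Haar average $T=\int_G\gamma(g)[\Lambda(\wt T)]\,dg$ has all the required properties.

If $X=\{x\}$, we apply this construction near each integer $j$, for $|x-j|\le1$, and obtain $T^{(j)}$. All $T^{(j)}$ solve the same equation $T\Psi=\eta$. Hence so does $\sum_j\chi(x-j)T^{(j)}$.
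\end{proof}

\subsection{Invariance and additivity of the indices}

\begin{lemma}\label{lem:invariance}
The index $\ind_m$ does not depend on the generator or on the cut, and it is constant on homotopy classes. For $m=1,3$ it can be computed from a cut at a single point. It is additive under the group law for $m\ge2$, and under both $*$ and concatenation for $m=1$.
\end{lemma}

\begin{proof}
Suppose that the generator and its cut depend regularly on an extra parameter $\lambda\in[0,1]$. Then $P$ is continuous, so its charge is constant. For $m\geq2$, the phase $\theta$ can be chosen smooth in $(p',x,\lambda)$, and $\partial_\lambda\theta$ is bounded. So $\theta$ changes by a bounded function as $\lambda$ varies, and $\ind_2$ is constant. The integer $\ind_3$ is continuous in $(x,\lambda)$, hence constant. We apply this to the standard cut of a homotopy, to segments between generators, and to segments between cuts. For $m=1,3$ the last argument works at a fixed $x$. This proves the first two sentences.

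For $m\ge2$, the phases \eqref{eq:holonomy} multiply when two cycles are placed side by side along $p_1$.

For $m=1$, let $H',F'$ be the standard cuts at $0$ of $H,F\in\cL(\omega)$. Let $\Psi_H,\Psi_F$ represent the pumped states, with charges $h_H,h_F$. By Lemma~\ref{lem:group}(i), $H'*F'$ is a cut of $H*F$. At time one it gives the same automorphism as the standard cut of the concatenation. Put $\beta=\alpha_{F'}(1)$. The formula $V\beta[A]\Omega=A\Psi_F$ defines a unitary $V$ with $V^*AV=\beta[A]$. Since $\beta$ commutes with $\gamma$, we have $U(g)V=e^{ih_F(g)}VU(g)$. The pumped state of $H'*F'$ is represented by $V\Psi_H$, and this vector has charge $h_H+h_F$.
\end{proof}

\section{A cycle with trivial index is contractible}\label{sec:contract}

\begin{proposition}\label{prop:contract}
Let $H$ generate an $m$-cycle at $\omega$ with $\ind_m=0$. If $m\ge2$, assume that $\omega$ is flexible. Then there is a regular family $D(p,\lambda)\in\cL(\omega)$, vanishing for large $|p|$, such that $D(p,0)=0$ and $\alpha_{D(p,1)}=\alpha_{H(p)}$.
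\end{proposition}

In this section $P(p,x)$ belongs to the standard cut $H_{\le x}$. Its charge is zero. For $m=1$ this is the assumption, and for $m\ge2$ it follows by continuity in $p$.

\subsection{Choosing phases}
The case $m=1$ of the next lemma adapts a device from the appendix of \cite{BDFJ}, with position in place of time.

\begin{lemma}\label{lem:section}
There are unit vectors $\Psi(p,x)$ in the range of $P(p,x)$ that are regular near $x$ and have the following property. If $m=1$, then $\re\langle\Omega,\Psi\rangle\ge-\frac12$. If $m\ge2$, then $\Psi=\Omega$ for large $|p|$.
\end{lemma}

\begin{proof}
Let $m=1$. Solving $\partial_x\Psi_0=[\partial_xP,P]\Psi_0$ gives unit vectors in the range of $P$ with bounded derivatives. Choose $\delta>0$ such that $z(x)=\langle\Omega,\Psi_0(x)\rangle$ varies by at most $\frac1{10}$ on each interval $[j\delta,(j+1)\delta]$. Choose real numbers $\varphi_j$ with $e^{i\varphi_j}z(j\delta)\ge0$ and $|\varphi_{j+1}-\varphi_j|\le\pi$. On the $j$-th interval set
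\[
\varphi(x)=\varphi_j+\kappa(x/\delta-j)(\varphi_{j+1}-\varphi_j),\qquad \Psi=e^{i\varphi}\Psi_0 .
\]
Then $\Psi$ is smooth with bounded derivatives, so it is regular near $x$. If $|z(j\delta)|\le\frac25$, then $|z|\le\frac12$ on the interval. Otherwise both $|\arg(z(x)/z(j\delta))|$ and $|\varphi(x)-\varphi_j|$ are at most $\arcsin\frac14$, so $\re(e^{i\varphi}z)\ge0$.

Let $m\ge2$. We claim that $\theta$ in \eqref{eq:holonomy} can be chosen bounded, and zero for large $|p'|$. For $m=2$ there is no variable $p'$. Then $\theta$ is bounded on $\Z$ because $\ind_2=0$, and on $\R$ because its derivative is bounded. For $m\ge3$, the function $\theta$ is locally constant on the region where $|p'|$ is large. That region is connected if $m\ge4$. If $m=3$ it has two components, and the two values agree because $\ind_3=0$. After subtracting this value, $\theta$ vanishes there, and it is bounded because its gradient is. In all cases $\Psi=e^{-i\kappa(p_1)\theta(p',x)}\Psi^\parallel$ has the required properties.
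\end{proof}

\subsection{Closing the cut loops}

\begin{lemma}\label{lem:close}
There is a cut $L_x(p)$ of $H(p)$, with $x$ as a parameter, such that $L_x(p)\in\cL(\omega)$.
\end{lemma}

\begin{proof}
It suffices to find $T(p,x)$, regular near $x$ and zero for large $|p|$, such that composition with $\alpha_T(1)$ turns the state of $\Psi(p,x)$ into $\omega$. Then $L_x=H_{\le x}*T$ lies in $\cL(\omega)$, and it is a cut by Lemma~\ref{lem:group}(i). For $m=1$, Lemmas~\ref{lem:transport} and~\ref{lem:section} provide $T$ directly.

For $m\ge2$ we pass through an intermediate vector. Let $B_j$ be the neutral observables of Definition~\ref{def:available}. For a large integer $N$, let $\Xi(x)$ be the normalization of
\[
\sum_{j\in\Z}\chi(x/N-j)\,B_{(j+2)N}\Omega .
\]
At most two terms are nonzero, and they are localized at distance between $N$ and $3N$ from $x$. Each is orthogonal to $\Omega$. By \eqref{eq:cluster}, the squared norm of the sum is at least $\frac12-O(N^{-\infty})$, and $\langle\Xi(x),\Psi(p,x)\rangle=O(N^{-\infty})$. Fix $N$ so large that the squared norm is at least $\frac14$ and this overlap is at most $\frac12$ in modulus. Then $\Xi$ is neutral and regular near $x$.

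Choose a smooth compactly supported $\vartheta:\R^{m-1}\to[0,\frac\pi2]$ that equals $\frac\pi2$ on a ball outside of which $\Psi=\Omega$. Let
\[
\Theta(p,x)=\cos\vartheta(p)\,\Omega+\sin\vartheta(p)\,\Xi(x).
\]
Then $\re\langle\Psi,\Theta\rangle\ge-\frac12$ and $\langle\Theta,\Omega\rangle\ge0$ everywhere. Lemma~\ref{lem:transport} gives $T_1$ transporting $\Psi$ to $\Theta$, and $T_2$ transporting $\Theta$ to $\Omega$. Both vanish for large $|p|$. We take $T=T_1*T_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contract}}
Let $x\le y$. The difference $L_y-L_x$ is bounded near $(-\infty,y]$, because both terms are. It equals $(L_y-H)-(L_x-H)$, so it is also bounded near $[x,\infty)$. The distance of an interval $I$ from $[x,y]$ is the larger of its distances from these two half-lines. Hence $L_y-L_x$ is bounded near $[x,y]$, \emph{with bounds that do not depend on $x$ and $y$}. The same argument applies to its derivatives.

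For $K\ge1$ and $\lambda\in[0,1]$ define, using \eqref{eq:quotient},
\[
D_n(p,\lambda)=L_{(n+\lambda)K}*L_{nK}^{-1}=\alpha_{L_{nK}}\big[L_{(n+\lambda)K}-L_{nK}\big]\in\cL(\omega).
\]
By Lemma~\ref{lem:calculus}, this family is regular near $Y_n$, and the norms $\|D_n\|_{Y_n,k}$ are bounded independently of $K$. We can therefore fix $K$ so large that Proposition~\ref{prop:product} applies. Let
\[
D(p,\lambda)=\lim_{N\to\infty}D_N*D_{N-1}*\dots*D_{-N}.
\]
This is a regular family. It vanishes for $\lambda=0$ and for large $|p|$. It lies in $\cL(\omega)$, because every finite product fixes $\omega$ at time one and the evolutions converge pointwise in norm.

At $\lambda=1$ the finite product telescopes to $L_{(N+1)K}*L_{-NK}^{-1}$. As $N\to\infty$, the first factor tends to $H$ and the second to $0$, term by term and with uniform bounds. By Lemma~\ref{lem:group}(iii), $\alpha_{D(p,1)}=\alpha_{H(p)}$. \qed

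\section{The range of the indices}\label{sec:realize}

\subsection{Pumped charges are available}

\begin{lemma}\label{lem:necessary}
The index of a loop based at $\omega$ lies in $Q(\omega)$.
\end{lemma}

\begin{proof}
Let $h$ be the index, let $X=\{j\}$ with $j\in\Z$, and let $\Psi$ represent the pumped state of $H_{\le j}$. Choose $A\in\wt\cA_{X^r}$ with $\|A\|\le1$ and $A\wt\Omega=E_{X^r}\wt\Psi$. Let $A'=\tau_{X^{2r}}\Lambda(A)$. By Lemma~\ref{lem:pumped}, Lemma~\ref{lem:calculus}(iii) and \eqref{eq:Lambda}, we have $\|A'\Omega-\Psi\|=O(r^{-\infty})$ uniformly in $j$. Fix $r$ so that this is at most $\frac12$.

The observable $B=\int_Ge^{-ih(g)}\gamma(g)[A']\,dg$ lies in $\cA_{X^{2r}}$, has charge $h$, and has norm at most $1$. The vector $B\Omega$ is the orthogonal projection of $A'\Omega$ onto the vectors of charge $h$. Hence $\|B\Omega-\Psi\|\le\frac12$ and $\omega(B^*B)\ge\frac14$. So $h$ is available. The loop generated by $H^{-1}$ has index $-h$, so $-h$ is available too.
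\end{proof}

\subsection{Pumping charge and Chern number}
We use the familiar pattern of creating pairs on alternate bonds and annihilating them on the remaining bonds \cite{Kitaev,BDFJ}. In an entangled state it works only approximately. We correct the errors with Proposition~\ref{prop:product}.

\begin{proposition}\label{prop:realize}
Every $h\in Q(\omega)$ is the index of a loop based at $\omega$. If $\omega$ is flexible, there is a $3$-cycle at $\omega$ with $\ind_3=1$.
\end{proposition}

\begin{proof}
Let $\ell$ be a large integer. In both cases we choose observables $b_j\in\cA_{[j\ell,j\ell+r]}$ of charge $(-1)^jh$ such that
\[
\|b_j\|\le C,\qquad\omega(b_j^*b_j)=1,\qquad\omega(b_j)\,\omega(b_{j+1})\ge0,
\]
with $r$ and $C$ independent of $\ell$. In the first case we may assume $h\ne0$. Then Definition~\ref{def:available} provides the $b_j$, and $\omega(b_j)=0$. In the second case $h=0$, and the $b_j$ depend on $p\in\R^2$. With $\vartheta=\frac\pi2\kappa(2|p|-1)$ and $z=\sin\vartheta\,(p_1+ip_2)/|p|$, we set
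\[
b_j=z+\cos\vartheta\,B_{j\ell}\quad(j\text{ even}),\qquad b_j=\bar z+\cos\vartheta\,B_{j\ell}\quad(j\text{ odd}).
\]
For $|p|\ge1$ these are scalars with $b_jb_{j+1}=1$ and $b_j=b_{j+2}$. By \eqref{eq:transport}, all generators constructed below vanish there.

\emph{Step 1: gates that create pairs.}
Let $X_j=[j\ell,(j+1)\ell+r]$. The vector $b_jb_{j+1}\Omega$ is neutral. By \eqref{eq:module} it is bounded near $X_j$, uniformly in $\ell$. By \eqref{eq:cluster} its norm is $1+O(\ell^{-\infty})$, and its overlap with $\Omega$ is nonnegative up to $O(\ell^{-\infty})$. Lemma~\ref{lem:transport} gives $T_j$ that transports $\Omega$ to its normalization and is bounded near $X_j$ uniformly in $\ell$.

Let $F_j=\tau_{X_j^{\ell/3}}T_j$, and let $u_j$ be the unitary that $F_j$ generates at time one. Then $F_j$ is invariant and $\|F_j-T_j\|=O(\ell^{-\infty})$, so
\[
u_j\Omega=b_jb_{j+1}\Omega+O(\ell^{-\infty}).
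\]
For $\ell>3r$, the support of $F_j$ has diameter less than $2\ell$. It is disjoint from the support of $F_i$ if $|i-j|\ge2$, and from that of $b_i$ if $i\notin\{j,j+1\}$.

\emph{Step 2: moving an excitation exactly.}
Using these commutation properties, we find, up to errors $O(\ell^{-\infty})$,
\[
u_{2n}^*u_{2n+1}\,b_{2n}\Omega\ \simeq\ u_{2n}^*\,b_{2n}b_{2n+1}b_{2n+2}\Omega\ =\ b_{2n+2}\,u_{2n}^*\,b_{2n}b_{2n+1}\Omega\ \simeq\ b_{2n+2}\Omega .
\]
The two outer vectors have norm one and charge $h$. They are created from $\Omega$ by bounded operators supported in $X_n'=[(2n-1)\ell,(2n+3)\ell]$, so they are bounded near $X_n'$ uniformly in $\ell$. Since $\|\eta\|_{X,k}^2\le2\|\eta\|\,\|\eta\|_{X,2k}$, their difference is $O(\ell^{-\infty})$ in every norm $\|\cdot\|_{X_n',k}$. Lemma~\ref{lem:transport} gives $V_n$ that transports the first to the second, with $\|V_n\|_{X_n',k}=O(\ell^{-\infty})$. Put
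\[
C_n=F_{2n+1}*F_{2n}^{-1},\qquad D_n=C_n*V_n,
\]
and let $\omega_n$ be the state of the vector $b_{2n}\Omega$. Then, exactly,
\begin{equation}\label{eq:move}
\omega_n\circ\alpha_{D_n}(1)=\omega_{n+1}.
\end{equation}

\emph{Step 3: the infinite product exists.}
Take $K=2\ell$. For fixed $\ell$, the family $D_n$ is regular near $Y_n$. We check the hypothesis of Proposition~\ref{prop:product}(ii). The gate $F_{2n+1}$ commutes with $F_j$ for all $j<2n$, so
\[
C_{[a,b]}=\Big(\sum_{n=a}^bF_{2n+1}\Big)*\Big(\sum_{n=a}^bF_{2n}\Big)^{-1}.
\]
Thus $\alpha_{C_{[a,b]}}(s)^{\pm1}$ is a circuit of depth two, which enlarges supports by at most $4\ell$. By Lemma~\ref{lem:LR} it is dominated by a rapid matrix that does not depend on $a,b,s,p$.

Now fix $s$ and $b$. Let $\beta_n=\alpha_{C_{[n+1,b]}}(s)$, with $\beta_b=\id$, and let $V_n'(u)=\beta_n^{-1}[V_n(u)]$ for $n\le b$. Moving all gates to the left gives
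\[
\Phi_{[a,b]}(s)=\alpha_{C_{[a,b]}}(s)\circ\alpha_{V_a'}(s)\circ\dots\circ\alpha_{V_b'}(s).
\]
Enlarging supports by $4\ell$, replacing $X_n'$ by $Y_n$, and passing from observables to interactions each cost at most a power of $\ell$. Hence $\|V_n'\|_{Y_n,k}=O(\ell^{-\infty})$, uniformly in $n,b,s,p$. In particular these norms are bounded independently of $\ell$. For large $\ell$, Proposition~\ref{prop:product}(i) therefore applies to the $V_n'$, with $b$ and $s$ as labels. It follows that all $\Phi_{[a,b]}(s)^{\pm1}$ are dominated by one rapid matrix. We fix such an $\ell$ and obtain $D_\Z$ together with its cuts $D_{<b}$.

\emph{Step 4: the index.}
By \eqref{eq:cluster}, $\omega_n\to\omega$ in the weak$^*$ topology as $n\to\pm\infty$. By \eqref{eq:move}, $\omega_a\circ\Phi_{[a,b-1]}(1)=\omega_b$. The automorphisms converge pointwise in norm. Letting $a\to-\infty$, with $b$ fixed or with $b\to\infty$, we get
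\[
\omega\circ\alpha_{D_{<b}}(1)=\omega_b,\qquad\omega\circ\alpha_{D_\Z}(1)=\omega .
\]
So $D_\Z\in\cL(\omega)$, and its cut $D_{<0}$ pumps the vector $b_0\Omega$. In the first case this vector has charge $h$, as required.

In the second case $\Psi^\parallel=e^{i\varphi}b_0\Omega$ for a smooth real function $\varphi$ on $\R^2$. On the boundary of a large square, $b_0\Omega=z\Omega$. There $e^{i\varphi}z$ equals $e^{i\theta(p_2)}$ on the right side and $1$ on the other three sides. The winding number of $e^{i\varphi}$ is $0$ and that of $z$ is $1$. Hence $\ind_3=1$.
\end{proof}

\subsection{Distributing Chern number}\label{sec:two}

\begin{proposition}\label{prop:two}
If $\omega$ is flexible, every element of $\fB$ is the index of a $2$-cycle at $\omega$.
\end{proposition}

\begin{proof}
Let $\beta:\Z\to\R$ have bounded increments. For an integer $K\geq1$, the integers $k_n=\lfloor\beta((n+1)K)\rfloor-\lfloor\beta(nK)\rfloor$ form a bounded sequence. Let $\vartheta:\R\to[0,\frac\pi2]$ be smooth and compactly supported, with $\vartheta=\frac\pi2$ on $[0,1]$. Lemma~\ref{lem:transport}, with $X=\{nK\}$, applies to both steps in
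\[
\Omega\ \longrightarrow\ \cos\vartheta(p)\,\Omega+\sin\vartheta(p)\,B_{nK}\Omega\ \longrightarrow\ e^{-2\pi ik_n\kappa(p)}\Omega .
\]
Let $D_n(p)$ be the time-dependent observable that runs the two generators one after the other, at double speed. It lies in $\cL(\omega)$, vanishes for large $|p|$, and is regular near $nK$. The numbers $k_n$ affect only the bounds on its derivatives. So Proposition~\ref{prop:product} applies for large $K$, and $D_\Z$ generates a $2$-cycle.

For $x=(n+t)K$ with $t\in[0,1]$, we use the cut $D_{<n}*(\kappa(t)D_n)$, which is smooth in $x$. Since $D_{<n}\in\cL(\omega)$, the pumped state is represented by $\Theta(p,t)=u(p,t)\Omega$. Here $u(p,t)$ is the unitary generated at time one by the observable $\kappa(t)D_n(p)$. We have $\Theta=\Omega$ for large $|p|$, so on $[nK,(n+1)K]$
\[
\theta(x)=\mathrm{const}+i\int_\R\langle\Theta,\partial_p\Theta\rangle\,dp .
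\]
At $t=0$ we have $\Theta=\Omega$, and at $t=1$ we have $\Theta=e^{-2\pi ik_n\kappa(p)}\Omega$. Hence $\theta((n+1)K)-\theta(nK)=2\pi k_n$. So $\theta/2\pi-\beta$ is bounded on $K\Z$. It has bounded increments, so it is bounded on $\Z$.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:higher} and~\ref{thm:index}}
Let $m\ge2$ and let $\omega$ be flexible. By Lemma~\ref{lem:invariance}, $\ind_m$ is a homomorphism on $\pi_m(\omega)$. It is injective by Proposition~\ref{prop:contract}. It is onto $\fB$ for $m=2$ by Proposition~\ref{prop:two}, and onto $\Z$ for $m=3$ by Proposition~\ref{prop:realize}.

Let $m=1$, and suppose that $H_0,H_1\in\cL(\omega)$ have the same index. Then $H_1*H_0^{-1}$ has index zero. Let $D(\lambda)$ be the family that Proposition~\ref{prop:contract} provides for it. The regular family $D(\lambda)*H_0\in\cL(\omega)$ joins the two loops. So $\ind_1$ is injective on $\pi_1(\omega)$. Its range is $Q(\omega)$, by Lemma~\ref{lem:necessary} and Proposition~\ref{prop:realize}. \qed

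\subsection{General homotopies}
The generators in \eqref{eq:homotopy} need not be continuous in $\lambda$, so Lemma~\ref{lem:invariance} does not cover them. We use the lattice walk argument of \cite{BDFJ}.

\begin{lemma}\label{lem:weak}
$G$-homotopic loops have the same index.
\end{lemma}

\begin{proof}
Consider \eqref{eq:homotopy} with $\omega=\psi_0(0)$. Since $\psi_\lambda(1)=\psi_\lambda(0)$, we may take $F_1=F_0=:F$. Divide the square of pairs $(s,\lambda)$ into a grid of mesh $1/N$. To each monotone grid path from $(0,0)$ to $(1,1)$ we assign a TDI. It first runs the generators along the $2N$ edges of the path, each during a time $1/(4N)$. It then runs $F$ backwards during the remaining time $1/2$.

These TDIs lie in $\cL(\omega)$, and they are bounded uniformly in $N$ and in the path. Moving a path across one small square changes the TDI only on a set of times of measure $1/(2N)$. By Lemma~\ref{lem:pumped}(ii), all paths give the same index when $N$ is large.

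We compare the two paths along the boundary of the square. Let primes denote standard cuts at $0$, and let $\beta=\alpha_{F'}(1)$ and $\delta=\alpha_F(1)$. The two pumped states are
\[
\omega\circ\alpha_{H_0'}(1)\qquad\text{and}\qquad
\omega\circ\beta\circ\alpha_{H_1'}(1)\circ\beta^{-1}=\omega\circ\alpha_{\beta[H_1']}(1).
\]
The first has charge $h(\psi_0)$. The automorphism $\beta^{-1}\circ\delta$ is generated by a TDI bounded near $[0,\infty)$. So, by Lemma~\ref{lem:calculus}(iv), both $\beta[H_1']$ and $\delta[H_1']$ are cuts of $\delta[H_1]\in\cL(\omega)$. The second state therefore has the same charge as
\[
\omega\circ\alpha_{\delta[H_1']}(1)=\psi_1(0)\circ\alpha_{H_1'}(1)\circ\delta^{-1}.
\]
The state $\psi_1(0)=\omega\circ\delta$ has GNS triple $(\cH,\pi\circ\delta,\Omega)$, with the same representation $U$. Hence this charge is $h(\psi_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loops}}
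Item (i). The basepoints of $G$-homotopic loops are joined by the path generated by $F_0$. Their indices agree by Lemma~\ref{lem:weak}.

Conversely, let $\psi$ and $\psi'$ have the same index. Suppose first that both are based at $\omega$. By Theorem~\ref{thm:index} they are joined by a regular family $H_\lambda\in\cL(\omega)$. Then $\omega\circ\alpha_{H_\lambda}(s)$ is a $G$-homotopy with fixed basepoint: by \eqref{eq:duhamel} we can take
\[
F_s(\lambda)=\int_0^s\alpha_{H_\lambda}(s,v)^{-1}[\partial_\lambda H_\lambda(v)]\,dv .
\]
In general, let $F$ generate a path from $\psi'(0)$ to $\psi(0)$, and let $H$ generate $\psi'$. The family $\psi'(s)\circ\alpha_F(\lambda)$ is a $G$-homotopy, with generators $H_\lambda=\alpha_F(\lambda)^{-1}[H]$ and $F_s=F$. It ends at a loop based at $\psi(0)$. That loop has the same index by Lemma~\ref{lem:weak}, so the first case applies.

Item (ii). Additivity under concatenation is part of Lemma~\ref{lem:invariance}. The pumped state of a tensor product of loops is the tensor product of the pumped states, and charges add.

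Item (iii). This is the case $m=1$ of Theorem~\ref{thm:index}. \qed

\end{document}
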